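\documentclass[11pt, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}{Example}
\renewcommand{\thethm}{\arabic{section}.\arabic{thm}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\supp}{\operatorname{supp}}

\title{Codes with Locality for Two Erasures:\\ A Short Proof of the Distance Bound and Its Tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit linear codes in which any two erased symbols can be restored one
after the other, each from at most $r$ other symbols. Prakash, Lalitha and
Kumar bounded the minimum distance of these codes and showed that codes built
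on Tur\'an graphs attain the bound. We give a short, self-contained proof of
both results. One count of the weight-one columns in a matrix of local
parities yields the rate bound and the distance bound, and the Tur\'an code
turns out to be an equality case of the same count. A Gilbert--Varshamov
argument then supplies an optimal code of every admissible dimension. The
proof needs no Wei duality, gap numbers or $k$-cores, and no explicit
evaluation of support sizes. It also lowers the sufficient field size from
$q>kn^k$ to $q>\binom{n}{k}$, and it covers the companion bound for a single
erasure.
\end{abstract}

\section{Introduction}\label{sec:intro}

When a node of a distributed storage system fails, its contents must be
rebuilt from the surviving nodes, and one would like to contact few of them.
Codes with locality~\cite{GHSY} are designed for this purpose. This paper
concerns the minimum distance such codes can have when they must cope with two
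failures.

Throughout, $\cC$ is an $[n,k,d_{\min}]$ linear code over $\Fq$ with
$n\ge2$ and $k\ge1$, and $r$ is a positive integer. A \emph{local parity} is a
word of $\cC^{\perp}$ of Hamming weight at most $r+1$, and it \emph{covers}
the coordinates in its support. If every coordinate is covered by a local
parity, then $\cC$ has \emph{all-symbol locality} $r$. For such codes, Gopalan
\textit{et al.}~\cite{GHSY} proved that
\begin{equation*}
d_{\min}\ \le\ n-k-\left\lceil \frac{k}{r}\right\rceil+2 .
\end{equation*}

\subsection{Handling Multiple Erasures}

Several erasures can be repaired in parallel, by means of stronger local
codes~\cite{PKLK} or of several disjoint repair sets per symbol~\cite{WZ}.
Prakash, Lalitha and Kumar~\cite{PLK} introduced the weaker requirement of
sequential repair, in which a restored symbol may help to restore the next
one. For two erasures they proved the rate bound $k/n\le r/(r+2)$ and a
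recursively defined bound on $d_{\min}$. They also showed that the distance
bound is attained for a family of block lengths and all admissible dimensions.
The distance bound and its tightness are the principal results of~\cite{PLK},
and we reprove both in full.

Later work on sequential repair has concentrated on rate and block length.
Song and Yuen~\cite{SY} extend the rate bound to functional repair. Balaji,
Prasanth and Kumar~\cite{BPK} replace Tur\'an graphs by more general graphs to
obtain codes of minimum length. Balaji, Kini and Kumar~\cite{BKK} determine
the optimal rate for any number of erasures when $r\ge3$. We know of no later
proof of the tightness of the distance bound.

\subsection{Other Related Work}

The recursion of~\cite{PLK} is reused for codes with availability
in~\cite{BK}, where weights of the dual code are turned into distance bounds
by shortening. Our Lemma~\ref{lem:upper} is that standard argument. In the
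single-erasure case, Khabbazian~\cite{Kha} interprets the recursion as the
repeated removal of a vertex of least degree from a multigraph, after a
reduction through Tanner graphs. Averaging over vertex deletions goes back to
Katona, Nemetz and Simonovits~\cite{KNS}, and the near-regularity of Tur\'an
graphs is a familiar tool in proofs of Tur\'an's theorem~\cite[Ch.~IV]{Bol}.
Both ideas are used below. Generalized Hamming weights (GHWs) of incidence
codes of graphs are expressed through graph invariants in~\cite{MVV}. No
result from these works is assumed here.

Section~\ref{sec:ghw} recalls GHWs, and Section~\ref{sec:approach} describes
the results and compares the proof with the original one.
Section~\ref{sec:subcode} shows how to select a subcode of large distance. The
bound is proved in Section~\ref{sec:bound} and attained in
Section~\ref{sec:optimal}. Section~\ref{sec:single} treats a single erasure.
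Three supporting proofs are placed in the appendices.

\section{Generalized Hamming Weights}\label{sec:ghw}

\begin{defn}[\cite{Wei}]
The support of a code is the union of the supports of its words. For
$0\le m\le\dim\cB$, the $m$th GHW $d_m(\cB)$ of a linear code $\cB$ is the
least support size of an $m$-dimensional subcode. In particular $d_0(\cB)=0$.
\end{defn}

Write $\cC|_S$ for the restriction of $\cC$ to a set $S\subseteq[n]$. The
parity checks of $\cC|_S$ are the words of $\cC^\perp$ supported in $S$, so
\begin{equation}\label{eq:rank}
\dim \cC|_S\ =\ |S|-\dim\{\mathbf{h}\in\cC^\perp:\ \supp(\mathbf{h})\subseteq S\}.
\end{equation}
This is the only fact about duality that we need.

\begin{lem}\label{lem:upper}
If $0\le\ell\le n-k$ and $d_\ell(\cC^\perp)<k+\ell$, then
$d_{\min}(\cC)\le n+1-(k+\ell)$.
\end{lem}
\begin{IEEEproof}
Choose a set $S$ of size $k+\ell-1$ that contains the support of an
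$\ell$-dimensional subcode of $\cC^\perp$. By~\eqref{eq:rank},
$\dim\cC|_S<k$, so some nonzero codeword vanishes on $S$.
\end{IEEEproof}

\section{Approach and Results}\label{sec:approach}

\begin{defn}[\cite{PLK}]\label{def:lr}
The code $\cC$ is \emph{locally $2$-reconstructible with locality $r$}, or
\emph{locally reconstructible} for short, if any two erased symbols can be
recovered in some order, each by one local parity. Equivalently, every
coordinate is covered by a local parity, and for any two distinct coordinates
some local parity covers exactly one of them.
\end{defn}

Let $\cB_0$ be the span of the local parities of $\cC$. Put
$b=\lceil 2n/(r+2)\rceil$, and define $e_0=0$ and
\begin{equation}\label{eq:rec}
e_b=n,\qquad
e_{m-1}=e_m-\left\lceil\frac{2e_m}{m}\right\rceil+(r+1)\quad(2\le m\le b).
\end{equation}
For $1\le k\le n-b$, let $\ell$ be the largest integer in $\{0,\dots,b\}$ with
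$e_\ell<k+\ell$. It exists because $e_0=0$, and $\ell<b$ because $e_b=n$.
Hence
\begin{equation}\label{eq:ell}
e_\ell\ <\ k+\ell\ <\ e_{\ell+1},
\end{equation}
which is the condition that defines $\ell$ in~\cite{PLK}.

The first result, Theorem~\ref{thm:bound}, is the bound
$d_{\min}\le n+1-(k+\ell)$. Call a column of a matrix \emph{private} to a row
if its only nonzero entry lies in that row. Deleting a row shrinks the support
by exactly the number of its private columns, and a count shows that some row
has many of them.

\vspace{0.1in}
\noindent\textit{a) Step 1}: In a basis of local parities no row has two
private columns, so the count gives $\dim\cB_0\ge b$.

\vspace{0.1in}
\noindent\textit{b) Step 2}: Repeatedly deleting the row found by the count
gives $d_m(\cB_0)\le e_m$. Lemma~\ref{lem:upper} then gives the bound.

\subsection{Optimal Constructions}

The second result, Theorem~\ref{thm:optimal}, is that the bound is attained
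whenever $n=(r+\beta)(r+2)/2$ for a positive divisor $\beta$ of $r$.

\vspace{0.1in}
\noindent\textit{a) Step 1}: For the Tur\'an code $\cT$ of~\cite{PLK}, with
its rows suitably ordered, the count is exact at every deletion. This leads to
$d_m(\cT)=e_m$.

\vspace{0.1in}
\noindent\textit{b) Step 2}: A subcode of $\cT^\perp$ that is maximal among
those having the target distance has dimension at least $k$.

\subsection{Comparison with the Original Proof}

The double count, the Tur\'an code and the idea of choosing pivot vertices for
a subcode all come from~\cite{PLK}. For the upper bound, our changes are to
make the count once instead of twice and to avoid Wei duality. The larger
saving is in the proof of tightness, where each of the three original
arguments is replaced.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{3.2in}|p{2.9in}|}
\hline
In~\cite{PLK} & Here\\ \hline
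Support sizes are evaluated by summing an array of differences, and the
recursion is then checked by a division with remainder (Theorem~6.1). &
The recursion is the equality case of the count already made
(Lemma~\ref{lem:rows}).\\ \hline
Arbitrary subcodes are handled by a nested case analysis in which lost
coordinates are replaced by others (Lemma~6.2). &
Among distinct vectors, at most one is zero
(Theorem~\ref{thm:ghw}).\\ \hline
An existence lemma on $k$-cores is imported from~\cite{GHSY} and then related
to gap numbers (Lemma~4.1, Theorem~4.2). &
Fewer than $q$ proper subspaces cannot cover a vector space
(Theorem~\ref{thm:subcode}).\\ \hline
\end{tabular}
\end{center}

The side result~\cite[Theorem~4.3]{PLK}, on the full weight hierarchy of duals
of codes obtained from $k$-cores, is neither needed nor reproved.

\section{Maximal Subcodes and Connection with GHWs}\label{sec:subcode}

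Over a large field, Lemma~\ref{lem:upper} has the following converse. It
contains what is needed from the $k$-core results of~\cite{GHSY,PLK}, and its
proof is the greedy argument of Gilbert and Varshamov~\cite{Gil,Var}.

\begin{thm}\label{thm:subcode}
Let $\cB\subseteq\Fq^n$ be a linear code, and let $k\ge1$ and
$0\le\ell<\dim\cB$ satisfy $d_{\ell+1}(\cB)>k+\ell$. If $q>\binom nk$, then
$\cB^\perp$ has a $k$-dimensional subcode of minimum distance at least
$n+1-(k+\ell)$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:subcode}.
\end{IEEEproof}

\section{Minimum Distance Bound for Locally Reconstructible Codes}\label{sec:bound}

We begin with the count on which the paper rests.

\begin{lem}\label{lem:count}
Consider a matrix with $m\ge1$ rows and $N$ nonzero columns, in which row $i$
has weight $w_i\le r+1$ and has $p_i$ private columns. Then
\begin{equation}\label{eq:count}
\sum_{i=1}^m (w_i+p_i)\ \ge\ 2N,
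\end{equation}
with equality if no column has weight above two. In particular,
$p_i\ge\lceil 2N/m\rceil-(r+1)$ for some $i$.
\end{lem}
\begin{IEEEproof}
A column of weight one contributes $2$ to the sum, and any other column
contributes its weight. The last assertion follows by taking the largest term.
\end{IEEEproof}

\begin{thm}[{\cite[Theorems~5.2 and~5.5]{PLK}}]\label{thm:bound}
Let $\cC$ be an $[n,k]$ locally reconstructible code. Then $\dim\cB_0\ge b$,
so that $k\le n-b\le rn/(r+2)$. Moreover,
$d_m(\cC^\perp)\le d_m(\cB_0)\le e_m$ for $1\le m\le b$, and
\begin{equation}\label{eq:bound}
d_{\min}(\cC)\ \le\ n+1-(k+\ell).
\end{equation}
\end{thm}
\begin{IEEEproof}
Let the rows of $H$ be local parities that form a basis of $\cB_0$. All $n$
columns of $H$ are nonzero. No row has two private columns, since every word
of $\cB_0$ would then cover both of these coordinates or neither, contrary to
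Definition~\ref{def:lr}. Lemma~\ref{lem:count} therefore gives
$2n/\dim\cB_0-(r+1)\le1$, that is, $\dim\cB_0\ge b$.

We next find, for $m=b,\dots,1$, a set of $m$ rows of $H$ with at most $e_m$
nonzero columns. For $m=b$, any $b$ rows will do. Given $m\ge2$ rows with
$N\le e_m$ nonzero columns, delete the row provided by Lemma~\ref{lem:count}.
The number of nonzero columns that remain is at most
\begin{equation*}
\left\lfloor\Big(1-\frac2m\Big)N\right\rfloor+(r+1)\ \le\
\left\lfloor\Big(1-\frac2m\Big)e_m\right\rfloor+(r+1)\ =\ e_{m-1}.
\end{equation*}
The rows are independent, so $d_m(\cC^\perp)\le d_m(\cB_0)\le e_m$. As
$e_\ell<k+\ell$, Lemma~\ref{lem:upper} yields~\eqref{eq:bound}.
\end{IEEEproof}

\section{Optimal Locally Reconstructible Codes}\label{sec:optimal}

In this section $\beta$ is a positive divisor of $r$ and
$n=(r+\beta)(r+2)/2$. Thus $b=r+\beta$, and $x=b/\beta$ is an integer.

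\subsection{The Tur\'an Code}

Form a graph on $[b]$ by joining two vertices when they are incongruent modulo
$x$. This Tur\'an graph is regular of degree $b-\beta=r$, so it has
$br/2=n-b$ edges. Let $E$ be its vertex--edge incidence matrix, with entries
$0,1\in\Fq$, and let $\cT$ be the row space of
\begin{equation*}
H_0\ =\ [\,\mathrm{Id}_b\mid E\,].
\end{equation*}
The $n$ coordinates are thus the vertices and the edges. The rows of $H_0$ are
independent and have weight $r+1$, and its columns have distinct nonempty
supports. Hence every nonzero subcode of $\cT^\perp$ is locally
reconstructible.

\begin{example}
For $r=\beta=3$ we have $n=15$, and the graph is $K_{3,3}$ with the odd and
the even vertices as its two sides. Delete rows $6,5,\dots,1$ of $H_0$ in
turn. At the moment of deletion they have $1,2,2,3,3,4$ private columns. The
support sizes are therefore $15,14,12,10,7,4,0$, which are $e_6,\dots,e_0$.
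For $k=8$ we get $\ell=3$, and~\eqref{eq:bound} reads $d_{\min}\le5$.
\end{example}

\subsection{Generalized Hamming Weights of the Tur\'an Code}

For $I\subseteq[b]$, let $N(I)$ be the number of nonzero columns in the
submatrix of $H_0$ formed by the rows in $I$. It equals $|I|$ plus the number
of edges that meet $I$. We first treat subcodes spanned by rows, and then
arbitrary subcodes.

\begin{lem}\label{lem:rows}
For $0\le m\le b$ we have $N([m])=e_m$, and $N(I)\ge e_m$ for every
$I\subseteq[b]$ of size $m$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:rows}.
\end{IEEEproof}

\begin{thm}\label{thm:ghw}
Over every field $\Fq$, we have $d_m(\cT)=e_m$ for $1\le m\le b$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:ghw}.
\end{IEEEproof}

\begin{thm}[{cf.~\cite[Section~VI]{PLK}}]\label{thm:optimal}
Let $1\le k\le rn/(r+2)$ and $q>\binom nk$. Then $\cT^\perp$ contains an
$[n,k]$ locally reconstructible code over $\Fq$ with
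$d_{\min}=n+1-(k+\ell)$. In particular, this holds whenever $q>kn^k$.
\end{thm}
\begin{IEEEproof}
Here $rn/(r+2)=n-b$, so~\eqref{eq:ell} applies. With Theorem~\ref{thm:ghw} it
gives $d_{\ell+1}(\cT)=e_{\ell+1}>k+\ell$. By Theorem~\ref{thm:subcode},
$\cT^\perp$ has a $k$-dimensional subcode of distance at least
$n+1-(k+\ell)$. This subcode is locally reconstructible, so equality holds by
Theorem~\ref{thm:bound}.
\end{IEEEproof}

\section{The Bound for the Single Erasure Case}\label{sec:single}

The single-erasure bound of~\cite{PLK} follows with no further work.

\begin{thm}[{\cite[Theorem~7.1]{PLK}}]
Let $\cC$ have all-symbol locality $r$. Put $b=\lceil n/(r+1)\rceil$, and
define $e_m$ and $\ell$ from this $b$ as in Section~\ref{sec:approach}. Then
$k\le n-b$, $d_m(\cB_0)\le e_m$ for $1\le m\le b$, and
$d_{\min}(\cC)\le n+1-(k+\ell)$.
\end{thm}
\begin{IEEEproof}
A basis of $\cB_0$ consisting of local parities covers all $n$ coordinates, so
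it has at least $b$ members. The second paragraph of the proof of
Theorem~\ref{thm:bound} now applies unchanged.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{GHSY} P.~Gopalan, C.~Huang, H.~Simitci and S.~Yekhanin, ``On the
locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58,
no.~11, pp.~6925--6934, 2012.

\bibitem{PKLK} N.~Prakash, G.~M.~Kamath, V.~Lalitha and P.~V.~Kumar, ``Optimal
linear codes with a local-error-correction property,'' in \emph{Proc. IEEE
ISIT}, 2012, arXiv:1202.2414.

\bibitem{WZ} A.~Wang and Z.~Zhang, ``Repair locality with multiple erasure
tolerance,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11,
pp.~6979--6987, 2014.

\bibitem{PLK} N.~Prakash, V.~Lalitha and P.~V.~Kumar, ``Codes with locality
for two erasures,'' arXiv:1401.2422, 2014.

\bibitem{SY} W.~Song and C.~Yuen, ``Locally repairable codes with functional
repair and multiple erasure tolerance,'' arXiv:1507.02796, 2015.

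\bibitem{BPK} S.~B.~Balaji, K.~P.~Prasanth and P.~V.~Kumar, ``Binary codes
with locality for multiple erasures having short block length,''
arXiv:1601.07122, 2016.

\bibitem{BKK} S.~B.~Balaji, G.~R.~Kini and P.~V.~Kumar, ``A tight rate bound
and matching construction for locally recoverable codes with sequential
recovery from any number of multiple erasures,'' arXiv:1812.02502, 2018.

\bibitem{BK} S.~B.~Balaji and P.~V.~Kumar, ``Bounds on the rate and minimum
distance of codes with availability,'' arXiv:1611.00159, 2016.

\bibitem{Kha} M.~Khabbazian, ``On finding the largest minimum distance of
locally recoverable codes,'' arXiv:1809.09227, 2018.

\bibitem{KNS} G.~Katona, T.~Nemetz and M.~Simonovits, ``On a problem of
Tur\'an in the theory of graphs'' (in Hungarian), \emph{Mat. Lapok}, vol.~15,
pp.~228--238, 1964.

\bibitem{Bol} B.~Bollob\'as, \emph{Modern Graph Theory}. Springer, 1998.

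\bibitem{MVV} J.~Mart\'inez-Bernal, M.~A.~Valencia-Bucio and R.~H.~Villarreal,
``Generalized Hamming weights of projective Reed--Muller-type codes over
graphs,'' arXiv:1812.04106, 2018.

\bibitem{Wei} V.~K.~Wei, ``Generalized Hamming weights for linear codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~37, no.~5, pp.~1412--1418, 1991.

\bibitem{Gil} E.~N.~Gilbert, ``A comparison of signalling alphabets,''
\emph{Bell Syst. Tech. J.}, vol.~31, pp.~504--522, 1952.

\bibitem{Var} R.~R.~Varshamov, ``Estimate of the number of signals in error
correcting codes,'' \emph{Dokl. Akad. Nauk SSSR}, vol.~117, pp.~739--741,
1957.

\end{thebibliography}

\appendices

\section{Proof of Theorem~\ref{thm:subcode}}\label{app:subcode}

Put $\cW=\cB^\perp$ and note that $k+\ell<d_{\ell+1}(\cB)\le n$. Let $\cC$ be
a maximal subcode of $\cW$ in which every nonzero word has fewer than $k+\ell$
zeros; the zero code has this property. It suffices to show that
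$\dim\cC\ge k$, so suppose that $\dim\cC<k$.

Every $\mathbf{y}\in\cW$ agrees with some word of $\cC$ on a set $S$ of
$k+\ell$ coordinates. This is trivial for $\mathbf{y}\in\cC$, and otherwise it
follows from maximality applied to the span of $\cC$ and $\mathbf{y}$. Since
$d_{\ell+1}(\cB)>|S|$, the words of $\cB$ supported in $S$ form a space of
dimension at most $\ell$. By~\eqref{eq:rank}, $\dim\cW|_S\ge k$, so $S$
contains a $k$-set $J$ with $\dim\cW|_J=k$.

Thus $\cW$ is the union of the subspaces
$\{\mathbf{y}\in\cW:\ \mathbf{y}|_J\in\cC|_J\}$, where $J$ runs over the
$k$-sets with $\dim\cW|_J=k$. Each of them is proper, because $\dim\cC<k$.
Hence $|\cW|\le\binom nk|\cW|/q<|\cW|$, a contradiction.
\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:rows}}\label{app:rows}

The case $m=0$ is trivial, so let $|I|=m\ge1$. If the residue class of
$v\in I$ contains $c$ members of $I$, then $v$ has $m-c$ neighbours in $I$. In
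the submatrix with rows $I$, row $v$ therefore has $r+1-m+c$ private columns.
Put $\pi_m=r+1-m+\lceil m/x\rceil$.

For $I=[m]$, each $c$ is $\lfloor m/x\rfloor$ or $\lceil m/x\rceil$, and it is
$\lceil m/x\rceil$ for $v=m$. So every row has $\pi_m-1$ or $\pi_m$ private
columns, and row $m$ has $\pi_m$. No column has weight above two,
so~\eqref{eq:count} is an equality. Its terms differ by at most one, and so
the largest term, $r+1+\pi_m$, is the ceiling of their average. Hence
\begin{equation*}
N([m])-N([m-1])\ =\ \pi_m\ =\ \left\lceil\frac{2N([m])}{m}\right\rceil-(r+1).
\end{equation*}
As $N([b])=n$, this is the recursion~\eqref{eq:rec}. Therefore $N([m])=e_m$
and $e_m-e_{m-1}=\pi_m$.

For general $I$, some $v\in I$ has $c\ge\lceil m/x\rceil$ by the pigeonhole
principle. By induction on $m$,
\begin{equation*}
N(I)\ \ge\ N(I\setminus\{v\})+\pi_m\ \ge\ e_{m-1}+\pi_m\ =\ e_m .
\tag*{$\blacksquare$}
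\end{equation*}

\section{Proof of Theorem~\ref{thm:ghw}}\label{app:ghw}

By Lemma~\ref{lem:rows}, the first $m$ rows of $H_0$ show that
$d_m(\cT)\le e_m$. Conversely, an $m$-dimensional subcode $\cD$ of $\cT$ has a
generator matrix $[\,A\mid AE\,]$ with $A$ of rank $m$. If $\mathbf{a}_v$
denotes its column at the vertex $v$, then its column at the edge $uv$ is
$\mathbf{a}_u+\mathbf{a}_v$. Choose $I\subseteq[b]$ of size $m$ such that the
$\mathbf{a}_v$, $v\in I$, are independent.

The columns at the vertices of $I$ and at the edges inside $I$ are nonzero.
Now let $u\notin I$ have $t$ neighbours $v$ in $I$. The $t+1$ columns
$\mathbf{a}_u$ and $\mathbf{a}_u+\mathbf{a}_v$ are pairwise distinct, so at
least $t$ of them are nonzero. These groups of coordinates are disjoint for
different $u$. The number of nonzero columns is thus at least $m$ plus the
number of edges that meet $I$. By Lemma~\ref{lem:rows},
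$|\supp(\cD)|\ge N(I)\ge e_m$.
\hfill$\blacksquare$

\end{document}
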